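\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\di}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}

\title{Homogenization of the Dam Problem in Periodic and Random Porous Media}
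\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study steady seepage with a free boundary through a periodic or stationary ergodic porous medium with a fine microstructure. When the impervious base of the dam is submerged, we prove that the solutions converge almost surely to the unique entropy solution of a deterministic elliptic-hyperbolic problem. For dams of arbitrary shape, we find a necessary and sufficient condition on the medium for the limit to be again a dam problem. The condition fails for oblique isotropic layers and holds for every planar medium with a vertical mirror symmetry. This answers the homogenization problem left open by Rodrigues in 1984, for Sobolev permeability tensors and for isotropic permeabilities of bounded variation.

\noindent The main tools are a Kato inequality for discontinuous media, a lower bound on the vertical flux carried by the difference of two solutions, and a description of the two-scale Young measures that solutions generate.
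\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The dam problem models the steady flow of groundwater through a porous body that is only partly wet:
\begin{equation}\label{dam}
\di\big(K(\na p+\chi e)\big)=0,\qquad p\ge0,\qquad 0\le\chi\le1,\qquad (1-\chi)p=0 .
\end{equation}
The unknowns are the pressure $p$ and the saturation $\chi$. The matrix $K$ is the permeability, $e$ is the upward unit vector, and the Darcy velocity is $-K(\na p+\chi e)$. The equation is elliptic where $p>0$. Where $p=0$ it is a transport equation for freely falling water.

Baiocchi \cite{Ba} solved the homogeneous rectangular dam. The formulation \eqref{dam} and its existence theory are due to Brezis, Kinderlehrer and Stampacchia \cite{BKS} and to Alt \cite{Alt}. For uniqueness see \cite{CC}, and \cite{FH,CL} for heterogeneous media.

Soils vary on scales much smaller than the dam, so one wants the limit of \eqref{dam} with permeability $K(x/\eps)$ as $\eps\to0$. After the work \cite{CR} on rectangular dams, Rodrigues \cite{Ro} took up this problem in the general weak formulation. He solved it for horizontal layers and for isotropic coefficients with separated variables. He also reported an example of Alt showing that the unsaturated region is in general not stable under homogenization. Two-scale limit equations were later derived for layered isotropic dams by Martin and V\'azquez \cite{MV}, and for a related cavitation model in \cite{BMV}; see \cite{GCV} for numerical upscaling. In general such equations contain several different averages of the saturation and no law that determines them. To our knowledge, neither a closed limit problem nor the convergence of the whole family was known for a general periodic cell.

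Without gravity, the Hele-Shaw problem can be homogenized through an obstacle problem \cite{KM}, but this reduction is not available here. Closer to our result is Dalibard's homogenization of periodic scalar conservation laws \cite{Da}, whose limit problem keeps the microscopic variable.

In this paper we identify the limit in periodic and in random media, and we determine exactly when it is a dam problem.

\subsection{Setting of the problem}
Let $n\ge2$, $y=x_n$ and $e=e_n$. A \emph{dam} consists of a bounded Lipschitz domain $\cO\subset\R^n$, a compact and possibly empty impervious part $\Gamma_N\subsetneq\partial\cO$, and a Lipschitz function $\varphi\ge0$ on $\overline\cO$. The pervious part $\Gamma_D=\partial\cO\setminus\Gamma_N$ splits into the wet part $\Gamma_w=\Gamma_D\cap\{\varphi>0\}$, the air part $\Gamma_a$, which is the relative interior of $\Gamma_D\cap\{\varphi=0\}$, and the remaining shoreline $\Gamma_s$.

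We call $\xi\in H^1(\cO)$ \emph{admissible} if $\xi\ge0$ on $\Gamma_a$ and $\xi=0$ on $\Gamma_D\setminus\Gamma_a$. A \emph{solution of the dam problem} is a pair $(\chi,p)\in L^\infty\times H^1(\cO)$ that satisfies the pointwise constraints in \eqref{dam} and
\begin{equation}\label{weak}
p=\varphi\ \text{ on }\Gamma_D,\qquad \int_\cO K(\na p+\chi e)\cdot\na\xi\le0\quad\text{for all admissible }\xi .
\end{equation}
Solutions exist for every bounded, uniformly elliptic $K$; the proof is recalled in Appendix \ref{app}. Our first theorem uses two geometric assumptions.
\begin{itemize}
\item[(D1)] $\mathcal H^{n-2}(\Gamma_s)<\infty$.
\item[(D2)] There is $y_0$ such that $\Gamma_N\subset\{y<y_0\}$, $\varphi\ge y_0-y$ on $\Gamma_D$, and the boundary of each component of $\cO\cap\{y<y_0\}$ meets $\Gamma_D\cap\{y<y_0\}$.
\end{itemize}
Assumption (D2) says that the base is submerged. It holds for the usual dam between two reservoirs, and it is automatic if $\Gamma_N=\emptyset$.

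The medium is given by a standard probability space $(\Omega,\mathbb P)$, a measurable, measure-preserving, ergodic action $(\tau_z)_{z\in\R^n}$, and a symmetric matrix $K(\omega)$ with $\lambda I\le K\le\Lambda I$, $\lambda>0$. Periodic media correspond to $\Omega=\mathbb T^n$. For a function $g$ on $\Omega$ we write $g^\eps(x)=g(\tau_{x/\eps}\omega)$. We assume that almost every realization $z\mapsto K(\tau_z\omega)$ satisfies
\begin{equation}\label{H}
\di(Ke)\ \text{ is a Radon measure},\qquad \frac{Ke}{Ke\cdot e}\in W^{1,1}_\loc(\R^n).
\end{equation}
This covers all tensors in $W^{1,1}_\loc$ and all scalar or diagonal permeabilities in $BV_\loc$, such as laminates, inclusions and random checkerboards.

Let $\na\phi_j\in L^2(\Omega)$ be the mean-zero stationary gradients with $\di K(e_j+\na\phi_j)=0$, and let $K^*e_j=\E[K(e_j+\na\phi_j)]$ define the effective permeability \cite[Chapter 7]{JKO}. We introduce the vector $b\in L^2(\Omega;\R^n)$ by
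\[
b_j=Ke\cdot(e_j+\na\phi_j),\qquad\text{so that}\quad \E b=K^*e .
\]

\subsection{Main results}
The state of the limit problem at a point is a whole microscopic flow pattern.

\begin{defi}
A measurable $\sigma:\Omega\to[0,1]$ is a \emph{corrector} if $\sigma\equiv1$, or if there is a measurable $\pi:\Omega\to[0,\infty)$ such that almost every realization of $(\sigma,\pi)$ solves \eqref{dam} in $\R^n$. The set of correctors is $\cS$. The \emph{mean flux} of $\sigma\in\cS$ is $B(\sigma)=\E[\sigma b]$.
\end{defi}

Let $G_\cO=\R^n\setminus(\partial\cO\setminus\Gamma_a)$. Functions on $\cO$ are extended to this open set by zero.

\begin{defi}
An \emph{effective solution} consists of $0\le p\in H^1(\cO)$ and a measurable map $\Sigma:\cO\to\cS\subset L^2(\Omega)$, with $\Sigma(x)\equiv1$ where $p(x)>0$, such that
\begin{gather}
p=\varphi\ \text{ on }\Gamma_D,\qquad\int_\cO\big(K^*\na p+B(\Sigma)\big)\cdot\na\xi\le0\quad\text{for all admissible }\xi,\label{eff}\\
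\di\big(K^*\na p+\E[(\Sigma-\sigma)^+b]\big)\ge0\quad\text{in }G_\cO,\quad\text{for all }\sigma\in\cS.\label{ent}
\end{gather}
\end{defi}

\begin{theo}\label{main}
Assume \eqref{H}, \textup{(D1)} and \textup{(D2)}.
\begin{enumerate}[(i)]
\item (Existence and uniqueness) There is exactly one effective solution $(\Sigma,p)$.
\item (Convergence) For almost every $\omega$, and for every $\omega$ in the periodic case, any solutions $(\chi_\eps,p_\eps)$ of the dam problem with permeability $K^\eps$ satisfy
\begin{gather*}
p_\eps\to p\quad\text{weakly in $H^1(\cO)$ and locally uniformly in }\cO\cup\Gamma_D,\\
\chi_\eps\wk\E\Sigma,\qquad K^\eps(\na p_\eps+\chi_\eps e)\wk K^*\na p+B(\Sigma)\quad\text{in }L^2(\cO).
\end{gather*}
\item (Oscillations) For every $g\in L^\infty(\Omega)$, almost surely $|\chi_\eps-g^\eps|\wk\E|\Sigma-g|$ in $L^2(\cO)$.
\end{enumerate}
\end{theo}

The next result needs no assumption on the geometry.

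\begin{theo}\label{crit}
Under \eqref{H}, the following are equivalent.
\begin{enumerate}[(a)]
\item $B(\sigma)$ is parallel to $K^*e$ for every $\sigma\in\cS$.
\item For every dam, almost surely, every weak limit point of the pressures $p_\eps$ is the pressure of a solution of the dam problem with permeability $K^*$.
\end{enumerate}
\end{theo}

\begin{coro}\label{cor}
Assume \eqref{H}.
\begin{enumerate}[(i)]
\item If $K=kI$ and $K^*e$ is not vertical, then \textup{(b)} fails. This includes every nonconstant isotropic laminate whose layers are neither horizontal nor vertical.
\item If $n=2$, then $B(\sigma)$ is determined by its vertical component.
\item Let $n=2$ and $Q(x_1,y)=(-x_1,y)$. Suppose that a measure-preserving map $\mathcal Q$ of $\Omega$ satisfies $\mathcal Q\tau_z=\tau_{Qz}\mathcal Q$ and $K\circ\mathcal Q=QKQ$. Then \textup{(b)} holds.
\end{enumerate}
\end{coro}

We add three comments.

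(i) \underline{The known cases}. For horizontal layers $b$ is constant. For $k=k_1(x_1,\dots,x_{n-1})k_2(y)$ it is vertical. In both cases $b$ has a fixed direction, so (a) holds whatever the correctors are, and we recover the periodic cases of \cite{Ro}. In Corollary \ref{cor} (iii) the direction of $b$ varies in general.

(ii) \underline{A sign condition}. Suppose that $\Sigma=\one_{\{p>0\}}$ near a smooth free boundary with outer normal $N$. There \eqref{ent} reads
\[
-K^*\na p\cdot N\ \ge\ \big(K^*e-B(\sigma)\big)\cdot N\qquad\text{for all }\sigma\in\cS .
\]
For $\sigma\equiv1$ this is the Rayleigh--Taylor sign condition, which always holds. The other correctors strengthen it. Since no water crosses such an interface, the condition is equivalent to $B(\sigma)\cdot N\ge0$.

(iii) \underline{The assumptions}. Theorem \ref{main} needs some geometric assumption, because an impervious basin can hold a stagnant pool of undetermined depth \cite{CC}. We do not claim that (D2) is optimal, and we do not treat permeabilities that violate \eqref{H}.

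\subsection{Heuristics}
Let $K=kI$. A weak trickle $\sigma=\lambda/k$, $\pi=0$, saturates nothing and falls vertically in any medium. A stronger flow ponds above the poorly permeable regions and runs off sideways. In oblique layers its mean direction therefore turns from $e$ to $K^*e$ as the flow rate grows. The dam problem for $K^*$ knows only the last direction. It allows the wet region to overhang, and in the real medium water drips from the underside. The effective problem keeps track of this water, and \eqref{ent} says where it is released.

\subsection{Method of proof}
The limit flux contains the weak limit of $\chi_\eps b^\eps$, and the equation gives no compactness for $\chi_\eps$.

(i) \underline{Differences of solutions}. We prove a Kato inequality by combining the Kato inequality for measures (compare \cite{BP}) with the commutator lemma of \cite{DL}. For the Laplacian with a Sobolev drift, such inequalities were obtained in \cite{Ig} by doubling variables. Testing with the pressures then shows that the excess of one solution over another carries a strictly positive vertical flux.

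(ii) \underline{Young measures}. We use two-scale Young measures, introduced by E \cite{E}, and compare with steady states in place of constants, as in \cite{AP,Da}. We show that each Young measure lies in the closed convex hull of exact solutions in the same environment. The ergodic theorem is applied to the support function of this hull, so no continuity with respect to the medium is needed.

(iii) \underline{Comparison}. We double the variables following Kruzhkov \cite{Kr}, DiPerna \cite{DP} and Carrillo \cite{Ca}. There is no time derivative or absorption term to close the estimate. We use instead unique continuation from a reservoir, as in \cite{CC}, and the vertical flux bound.

\subsection{Organization of the paper}
Section \ref{s2} collects standard tools. Sections \ref{s3}, \ref{s4} and \ref{s5} carry out the three steps above, and Section \ref{s6} proves the main results. Appendix \ref{app} contains two routine constructions.

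\section{Preliminaries}\label{s2}

\subsection{Notation}
Constants $C$ depend only on $n,\lambda,\Lambda$. We write $\|\cdot\|$ for the $L^2$ norm, $|\xi|_K^2=K\xi\cdot\xi$, $L=\di K\na$ and $L^*=\di K^*\na$. For $\eta>0$ we fix a smooth convex $\beta_\eta$ with $\beta_\eta=0$ on $(-\infty,\eta]$ and $\beta_\eta'=1$ on $[2\eta,\infty)$.

A \emph{subsolution} in an open set $G$ is a pair $(\chi,p)$ with $p\in H^1_\loc\cap C(G)$ that satisfies the constraints in \eqref{dam} and $\di K(\na p+\chi e)\ge0$, with equality in $\{p>0\}$. It is a \emph{solution} if equality holds in $G$. Both notions are invariant under the scaling $(K,\chi,p)(x)\mapsto(K,\chi,p/\eps)(\eps z)$.

The pair is determined by its \emph{state} $h=\chi+p$, through $\chi=s(h):=\min(h,1)$ and $p=q(h):=(h-1)^+$. States take values in the compact space $\HH=[0,\infty]$.

\subsection{Elliptic estimates}
If $0\le V\in H^1_\loc$, $0\le U\le1$ and $\di K(\na V+Ue)\ge0$, then testing with $\psi^2V$ gives
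\begin{equation}\label{cacc}
\|\psi\na V\|\le C(\|\psi\|+\|V\na\psi\|).
\end{equation}
An $H^1_\loc$ solution of \eqref{dam} in $B_{4r}$ is H\"older continuous and satisfies Harnack's inequality \cite[Chapter 8]{GT}:
\begin{equation}\label{harn}
\sup_{B_r}p\le C\big(\inf_{B_r}p+r\big).
\end{equation}
If $w\in H^1_\loc\cap C$, $Lw$ is a Radon measure and $\beta$ is smooth, then testing with $\psi\beta'(w)$ gives
\begin{equation}\label{chain}
L\beta(w)=\beta'(w)Lw+\beta''(w)|\na w|_K^2 .
\end{equation}
Let $0\le p\in H^1_\loc\cap C(G)$ and let $f$ be a Radon measure on $G$. Applying \eqref{chain} to $\beta_\eta(p)$, which vanishes near $\{p=0\}$, and letting $\eta\to0$, we obtain
\begin{equation}\label{subh}
Lp=f\ \text{ in }\{p>0\}\quad\Longrightarrow\quad Lp\ge-|f|\ \text{ in }G .
\end{equation}

\begin{lemm}\label{global}
Let $0\le p\in H^1(\cO)$ with $p=\varphi$ on $\Gamma_D$, and let $Z\in L^\infty(\cO;\R^n)$. Suppose that $\int(K\na p+Z)\cdot\na\xi=0$ whenever $\xi=0$ on $\Gamma_D$.
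\begin{enumerate}[(i)]
\item The $H^1$ norm of $p$, and its H\"older norms on compact subsets of $\cO\cup\Gamma_D$, are bounded in terms of the dam, $\lambda$, $\Lambda$ and $\|Z\|_\infty$.
\item If \textup{(D2)} holds, $Z\cdot e\ge0$, and $Z=Ke$ on $\{p>0\}$, then $p\ge y_0-y$.
\end{enumerate}
\end{lemm}
\begin{proof}
For (i), test with $p-\varphi$ and use the interior and boundary estimates of \cite[Chapter 8]{GT}. For (ii), test with $w=(y_0-y-p)^+$:
\[
\int_{\{w>0,\,p>0\}}|\na p+e|_K^2+\int_{\{w>0,\,p=0\}}Z\cdot e=0 .
\]
Thus $w$ is locally constant in $\{p>0\}$. Let $D$ be a component of $\cO\cap\{y<y_0\}$. The set $D\cap\{w=0\}$ is closed in $D$, and it is open because it lies in $\{p>0\}$. It is nonempty because $p>0$ and $w=0$ on $\Gamma_D\cap\{y<y_0\}$. Hence $w=0$ in $D$.
\end{proof}

In particular, a solution of the dam problem, extended by zero, is a subsolution in $G_\cO$.

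\subsection{Linear homogenization}
By the ergodic theorem, for $g\in L^r(\Omega)$, $1\le r<\infty$, we have $g^\eps\wk\E g$ in $L^r_\loc$ almost surely. Also almost surely, the $K^\eps$-harmonic functions $w_j^\eps=x_j+\eps\phi_j(x/\eps)$, normalized to have mean zero on $B_1$, converge to $x_j$ weakly in $H^1_\loc$, and $K^\eps\na w^\eps_j\wk K^*e_j$. By the H\"older estimate, $w_j^\eps\to x_j$ locally uniformly. Fix such an $\omega$.

\begin{lemm}\label{linear}
Let $V_\eps\wk V$ in $H^1_\loc(G)$, $0\le U_\eps\le1$ and $U_\eps b^\eps\wk Z$. If $J_\eps=K^\eps(\na V_\eps+U_\eps e)$ satisfies $\di J_\eps\ge0$, then $J_\eps\wk K^*\na V+Z$ in $L^2_\loc(G)$.
\end{lemm}
\begin{proof}
We use Tartar's oscillating test functions. Let $J$ be a weak limit point of $J_\eps$. The nonnegative measures $\di J_\eps$ are locally bounded and $w_j^\eps$ converges locally uniformly. Hence $J_\eps\cdot\na w_j^\eps=\di(w^\eps_jJ_\eps)-w^\eps_j\di J_\eps\to J\cdot e_j$ in distributions. The same quantity equals $\di(V_\eps K^\eps\na w^\eps_j)+U_\eps b_j^\eps$, which tends to $K^*\na V\cdot e_j+Z_j$.
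\end{proof}

\subsection{Two-scale Young measures}
A \emph{Young measure on $\Omega$} is a measurable family $\mu=(\mu_\omega)$ of probability measures on $\HH$. Set $f_\mu(\omega,r)=\mu_\omega(\{s>r\})$, an element of $L^2(\Omega\times(0,1))$. For two Young measures let
\[
U=\iint\big(s(h)-s(\tilde h)\big)^+d\nu_\omega(h)\,d\mu_\omega(\tilde h)=\int_0^1f_\nu(1-f_\mu)\,dr,
\]
and define
\[
M(\nu,\mu)=\E U,\qquad F(\nu,\mu)=\E[Ub],\qquad B(\nu)=F(\nu,\delta_0).
\]
These are bounded Lipschitz functions of $f_\nu,f_\mu\in L^2$, and
\begin{equation}\label{swap}
F(\nu,\mu)-F(\mu,\nu)=B(\nu)-B(\mu).
\end{equation}
We identify a corrector $\sigma\not\equiv1$ with $\delta_{\sigma+\pi}$, and the corrector $1$ with $\delta_\infty$.

\begin{lemm}\label{young}
Let $\cD\subset L^1(\Omega;C(\HH))$ be countable. For almost every $\omega$ the following holds. Every sequence of measurable maps $h_\eps:G\to\HH$, $\eps\to0$, has a subsequence for which there are Young measures $\nu_x$, with $x\mapsto f_{\nu_x}\in L^2$ measurable, such that
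\[
\Phi\big(\tau_{x/\eps}\omega,h_\eps(x)\big)\wk\E\int\Phi\,d\nu_x\quad\text{in }L^1_\loc(G),\qquad\Phi\in\cD .
\]
\end{lemm}
We then say that $h_\eps$ \emph{generates} $\nu$. The proof is in Appendix \ref{app}.

\section{Bounds on the difference of two solutions}\label{s3}

In this section $K$ is one realization satisfying \eqref{H}.

\begin{prop}\label{kato}
Let $(\chi,p)$ be a subsolution and $(\tilde\chi,\tilde p)$ a solution in $G$. Set $U=(\chi-\tilde\chi)^+$, $V=(p-\tilde p)^+$ and $J=K(\na V+Ue)$. Then
\begin{equation}\label{K1}
\di J\ge0,
\end{equation}
and for all $t\in\R$ and $\psi\in C_c^\infty(G)$,
\begin{equation}\label{K2}
\int\psi^2\Big[J\cdot e-\lambda\big(2t(\partial_yV+U)-t^2\big)\Big]\ge-C\|p\na\psi\|\big(\|\psi\|+\|p\na\psi\|\big).
\end{equation}
\end{prop}
\begin{proof}
1. Let $u=\chi-\tilde\chi$ and $v=p-\tilde p$. In $\{p>0\}$ we have $Lp=-\di(Ke)$, so $Lp$ is a Radon measure by \eqref{subh} and \eqref{H}. The same holds for $L\tilde p$, and hence for $\kappa=Lv$. Apply \eqref{chain} to $\beta_\eta(v)$ and to $\beta_\eta(v+2\eta)$, and let $\eta\to0$. This gives $LV\ge\one_{\{v>0\}}\kappa$ and $LV\ge\one_{\{v\ge0\}}\kappa$. So $LV$ is a measure, and
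\begin{equation}\label{ell}
LV\ge\kappa^+\quad\text{on the closed set }\{v=0\}.
\end{equation}

2. Write $uKe=wa$, with $w=u\,Ke\cdot e\in L^\infty$ and $a=Ke/(Ke\cdot e)\in W^{1,1}_\loc$. We know that $\di(wa)\ge-\kappa^+$. Let a subscript $\delta$ denote mollification. The commutator lemma \cite[Lemma II.1]{DL} states that $r_\delta=\di(w_\delta a)-(\di(wa))_\delta\to0$ in $L^1_\loc$. Therefore
\[
\di\big((w_\delta)^+a\big)=\one_{\{w_\delta>0\}}\di(w_\delta a)\ge-(\kappa^+)_\delta-|r_\delta| ,
\]
and in the limit $\di(UKe)\ge-\kappa^+$.

Thus $\di J$ is a Radon measure, and by \eqref{ell} it is nonnegative on $\{v=0\}$. In the open set $\{v>0\}$ we have $\chi=1$, so $J=K(\na v+ue)$ and $\di J\ge0$. In the open set $\{v<0\}$ we have $\tilde\chi=1$, so $J=0$. This proves \eqref{K1}.

3. Let $\tilde J=K(\na\tilde p+\tilde\chi e)$. Almost everywhere,
\[
U\na\tilde p=0,\qquad\tilde\chi\na V=(1-U)\na V,\qquad(\tilde p+V)J=pJ .
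\]
Indeed, $\tilde p=0$ where $U>0$, $\chi=1$ where $V>0$, and $J=0$ where $v<0$. Test \eqref{K1} with $\psi^2(\tilde p+V)$, test $\di\tilde J=0$ with $\psi^2V$, and subtract. The terms $K\na V\cdot\na\tilde p$ cancel, and we find
\[
\int\psi^2\big[J\cdot\na V-(1-U)Ke\cdot\na V\big]\le2\int\psi\,(V\tilde J-pJ)\cdot\na\psi .
\]
The bracket equals $|\na V+Ue|_K^2+U(1-U)|e|_K^2-J\cdot e$, and
\[
|\na V+Ue|^2_K\ge\lambda(\partial_yV+U)^2\ge\lambda\big(2t(\partial_yV+U)-t^2\big).
\]
Since $V\le p$, and $\na\tilde p=\na p-\na V$ where $V>0$, we have $|V\tilde J-pJ|\le Cp(1+|\na p|+|\na V|)$. Applying \eqref{cacc} to $p$ and $V$ gives \eqref{K2}.
\end{proof}

Both inequalities are affine in $(U,V)$, and the right side of \eqref{K2} does not involve $\tilde p$. We can therefore take convex combinations and limits of the second solution. Let $\cC_R$ be the weak-$*$ closed convex hull of the measures $dz\otimes\delta_{h(z)}$ on $\overline B_R\times\HH$, where $h$ ranges over the states of solutions in $B_R$. Its elements have the form $dz\otimes\mu_z$. As the first marginal is fixed, convergence in $\cC_R$ extends to integrands in $L^1(B_R;C(\HH))$.

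\begin{coro}\label{hull}
Let $(\chi,p)$ be a subsolution in $G\subset B_R$, let $dz\otimes\mu_z\in\cC_R$, and set
\[
U=\int(\chi-s)^+d\mu_z,\qquad V=\int(p-q)^+d\mu_z .
\]
Then $V\in H^1_\loc(G)$, and $J=K(\na V+Ue)$ satisfies \eqref{K1} and \eqref{K2}.
\end{coro}
\begin{proof}
This holds for finite convex combinations. Both integrands are continuous on $\HH$, so along an approximating sequence $(U,V)$ converges weakly in $L^2_\loc$. By \eqref{cacc} and $V\le p$, the functions $V$ converge weakly in $H^1_\loc$.
\end{proof}

\section{A priori entropy estimates}\label{s4}

Write $\cC_R(\omega)$ for the hull associated with the realization $K(\tau_z\omega)$.

\begin{defi}
A Young measure $\mu$ on $\Omega$ is a \emph{generalized corrector} if $dz\otimes\mu_{\tau_z\omega}\in\cC_R(\omega)$ for all $R\in\mathbb N$ and almost every $\omega$. The set of generalized correctors is $\cG$.
\end{defi}

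We have $\cS\subset\cG$. For $\delta_\infty$, use the solutions $(1,\phi_n+c)$ with $c\to\infty$. Fix a countable set $\cG_0\subset\cG$, containing $\delta_0$, which is dense for the pseudometric $\|f_\mu-f_{\tilde\mu}\|$.

The proofs below apply Lemma \ref{young} to countably many integrands, some of which do not involve $h$. This list depends only on the medium, and we take it as $\cD$. We call $\omega$ \emph{typical} if \eqref{H} and the conclusions of Lemmas \ref{linear} and \ref{young} hold at $\omega$, and $dz\otimes\mu_{\tau_z\omega}\in\cC_R(\omega)$ for all $\mu\in\cG_0$ and all $R$. Almost every $\omega$ is typical. The conditions that guarantee this are invariant under $\tau$, so in the periodic case every $\omega$ is typical.

\subsection{Structure of the Young measures}

\begin{prop}\label{structure}
Let $\omega$ be typical and let $(\chi_\eps,p_\eps)$ be solutions in $G$ for $K^\eps$. If $h_\eps=\chi_\eps+p_\eps/\eps$ generates $\nu$, then $\nu_x\in\cG$ for almost every $x\in G$.
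\end{prop}
\begin{proof}
Fix $R\in\mathbb N$ and $\ell$ in a countable dense subset of $C(\overline B_R\times\HH)$. Define the bounded function
\[
S(\omega')=\sup\Big\{\int_{B_R}\ell(z,h(z))\,dz:\ h\text{ is the state of a solution in $B_R$ for }K(\tau_z\omega')\Big\}.
\]
The triples $(\omega',\chi,p)$ such that $(\chi,p)$ is a solution form a Borel subset of $\Omega\times L^2(B_R)\times H^1_\loc(B_R)$. So each set $\{S>c\}$ is analytic, and $S$ is measurable for the completion of $\mathbb P$. Increasing $S$ on a null set, we make it Borel.

For $x$ in a compact subset of $G$ and small $\eps$, the map $z\mapsto h_\eps(x+\eps z)$ is the state of a solution in $B_R$ in the environment $\tau_{x/\eps}\omega$. Let $0\le\zeta\in C_c^\infty(G)$, and let $A$ belong to a countable algebra generating the $\sigma$-algebra of $\Omega$. Then
\[
\int\zeta\,\one_A^\eps\int_{B_R}\ell\big(z,h_\eps(x+\eps z)\big)\,dz\,dx\le\int\zeta\,(\one_AS)^\eps\,dx .
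\]
After the substitution $x\mapsto x-\eps z$, the left side becomes
\[
\int\zeta\,\Phi\big(\tau_{x/\eps}\omega,h_\eps(x)\big)\,dx+O(\eps),\qquad\Phi(\omega',h)=\int_{B_R}\one_A(\tau_{-z}\omega')\,\ell(z,h)\,dz .
\]
Let $\eps\to0$ and use the invariance of $\mathbb P$. For almost every $x$ and all $A$,
\[
\int_A\int_{B_R}\int\ell(z,h)\,d\nu_{x,\tau_z\omega'}(h)\,dz\,d\mathbb P(\omega')\le\int_AS\,d\mathbb P .
\]
Hence the integrands are ordered for almost every $\omega'$, simultaneously for all $\ell$ and $R$. The Hahn--Banach theorem gives $dz\otimes\nu_{x,\tau_z\omega'}\in\cC_R(\omega')$.
\end{proof}

\begin{lemm}\label{dirac}
If $\mu\in\cG$ and $M(\mu,\mu)=0$, then there is $\sigma\in\cS$ such that, almost surely, $s=\sigma(\omega)$ holds $\mu_\omega$-almost everywhere.
\end{lemm}
\begin{proof}
The hypothesis gives a measurable $\sigma$ with the stated property. We may assume $\mathbb P(\sigma<1)>0$. Set $\pi=\int q\,d\mu_\omega\in[0,\infty]$, so that $\pi=0$ where $\sigma<1$. For almost every realization and all large $R$, we have $c=\int_{B_{R/4}}(1-\sigma)>0$. Approximate $dz\otimes\mu_{\tau_z\omega}$ by convex combinations of solutions $(\chi_i,p_i)$ with weights $\alpha_i$. The integrand $|s(h)-\sigma|$ shows that $\sum\alpha_i\|\chi_i-\sigma\|_{L^1(B_R)}\to0$.

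We may therefore discard the indices with $\|\chi_i-\sigma\|_{L^1}\ge c$ and renormalize, without changing the limit. Each remaining $p_i$ vanishes somewhere in $B_{R/4}$, so $p_i\le CR$ there by \eqref{harn}. By \eqref{cacc}, $\sum\alpha_ip_i\wk\pi$ in $H^1_\loc(B_{R/4})$. The equation is linear in $(\chi,p)$ and passes to the limit. Thus $\pi$ is finite and $(\sigma,\pi)$ is a solution.
\end{proof}

\subsection{Entropy and flux inequalities}

\begin{prop}\label{entropy}
Let $\omega$ be typical and let $(\chi_\eps,p_\eps)$ be subsolutions in $G$ for $K^\eps$. Suppose that $p_\eps\to p$ locally uniformly and that $\chi_\eps+p_\eps/\eps$ generates $\nu$. Then $\nu_x=\delta_\infty$ almost everywhere in $\{p>0\}$, and
\begin{gather}
K^\eps(\na p_\eps+\chi_\eps e)\wk K^*\na p+B(\nu_x)\quad\text{in }L^2_\loc(G),\label{flux}\\
\di\big(K^*\na p+F(\nu_x,\mu)\big)\ge0\quad\text{in }G,\quad\text{for all }\mu\in\cG.\label{E}
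\end{gather}
Moreover, for almost every $x\in\{p=0\}$,
\begin{equation}\label{P}
F(\nu_x,\mu)\cdot e\ge\lambda M(\nu_x,\mu)^2\quad\text{for all }\mu\in\cG .
\end{equation}
\end{prop}
\begin{proof}
The first assertion is clear. By density it suffices to treat $\mu\in\cG_0$. Set
\[
U_\eps=\int(\chi_\eps-s)^+d\mu_{\tau_{x/\eps}\omega},\qquad V_\eps=\int(p_\eps-\eps q)^+d\mu_{\tau_{x/\eps}\omega},\qquad J_\eps=K^\eps(\na V_\eps+U_\eps e).
\]
By Corollary \ref{hull} and scaling, \eqref{K1} and \eqref{K2} hold for these functions. By \eqref{cacc}, $V_\eps$ is bounded in $H^1_\loc$. For $k\in\mathbb N$,
\[
(p_\eps-\eps k)\,\mu([0,k])^\eps\le V_\eps\le p_\eps\,\mu([0,\infty))^\eps .
\]
Letting $\eps\to0$ and then $k\to\infty$, we get $V_\eps\wk\gamma p$, where $\gamma=\E\mu([0,\infty))\in[0,1]$. Also $U_\eps\wk M:=M(\nu_x,\mu)$ and $U_\eps b^\eps\wk F:=F(\nu_x,\mu)$. Lemma \ref{linear} gives
\[
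J_\eps\wk\gamma K^*\na p+F,\qquad\di(\gamma K^*\na p+F)\ge0 .
\]
The choice $\mu=\delta_0$ is \eqref{flux}. It implies $L^*p=0$ in $\{p>0\}$, so $L^*p\ge0$ in $G$ by \eqref{subh}. Adding $(1-\gamma)L^*p$ gives \eqref{E}.

The limit of \eqref{K2} is
\[
\int\psi^2\Big[(\gamma K^*\na p+F)\cdot e-\lambda\big(2t(\gamma\partial_yp+M)-t^2\big)\Big]\ge-C\|p\na\psi\|\big(\|\psi\|+\|p\na\psi\|\big).
\]
At almost every $x\in\{p=0\}$ we have $\na p(x)=0$ and $\int_{B_r(x)}p^2=o(r^{n+2})$, by the $L^2$ differentiability of Sobolev functions \cite[Section 6.1]{EG}. Take $\psi=\psi_0((\cdot-x)/r)$, divide by $r^n$ and let $r\to0$. At Lebesgue points this gives $F\cdot e\ge\lambda(2tM-t^2)$ for all $t$. We choose $t=M$.
\end{proof}

\begin{coro}\label{positive}
For $\sigma\in\cS$ and $\mu\in\cG$ we have $F(\sigma,\mu)\cdot e\ge\lambda M(\sigma,\mu)^2$. In particular, \eqref{P} also holds in $\{p>0\}$.
\end{coro}
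\begin{proof}
By Proposition \ref{entropy}, it suffices to find solutions with saturation $\sigma^\eps$ whose pressures tend to zero locally uniformly. If $\sigma\equiv1$, take $p_\eps=w_n^\eps-y+\|w_n^\eps-y\|_{L^\infty(B_1)}$ in $B_1$. Otherwise take $p_\eps=\eps\pi^\eps$. By the ergodic theorem, each ball of radius $r$ contains a zero of $p_\eps$ for small $\eps$, and then $p_\eps\le Cr$ on that ball by \eqref{harn}.
\end{proof}

This proof and \eqref{flux} also show that $B(\sigma)$ is the spatial average of $K(\na\pi+\sigma e)$.

\section{Comparison estimates}\label{s5}

We assume (D1) and (D2). A \emph{generalized solution} is a pair $(\nu,p)$ with the following properties: $0\le p\in H^1(\cO)$; $\nu_x\in\cG$ and $x\mapsto f_{\nu_x}$ is measurable; $\nu_x=\delta_\infty$ where $p>0$; \eqref{P} holds almost everywhere; and \eqref{eff} holds with $B(\nu_x)$ in place of $B(\Sigma)$. We set $\nu_x=\delta_0$ outside $\cO$. By Lemma \ref{global}, $p$ is continuous on $\cO\cup\Gamma_D$ and $p\ge y_0-y$.

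\begin{prop}\label{comparison}
Let $(\nu,p)$ and $(\tilde\nu,\tilde p)$ be generalized solutions. Suppose that each satisfies \eqref{E} in $G_\cO$ with $\mu$ equal to almost every value of the other. Then $p\le\tilde p$, and $M(\nu_x,\tilde\nu_x)=0$ almost everywhere.
\end{prop}
\begin{proof}
Set $V=(p-\tilde p)^+$, $F(x,\tilde x)=F(\nu_x,\tilde\nu_{\tilde x})$ and $J=\one_\cO\big(K^*\na V+F(x,x)\big)$. We first show that $\di J\ge0$ in $\R^n$.

\emph{Step 1: the two inequalities.} By \eqref{subh}, $m=L^*p$ is a nonnegative measure in $G_\cO$ carried by $\{p=0\}$. The same holds for $\tilde m=L^*\tilde p$. We claim that
\begin{align}
\di_xF&\ge-\one_{\{\tilde p(\tilde x)=0\}}\,m&&\text{in }G_\cO,\text{ for a.e. }\tilde x\in\cO,\label{I}\\
\di_{\tilde x}F&\ge\one_{\{p(x)>0\}}\,\tilde m&&\text{in }\cO,\text{ for a.e. }x\in\cO.\label{II}
\end{align}
The first follows from \eqref{E}, since $F=0$ when $\tilde p(\tilde x)>0$. For the second, \eqref{swap} and \eqref{eff} give $\di_{\tilde x}F=\di_{\tilde x}F(\tilde\nu_{\tilde x},\nu_x)+\tilde m$. This is nonnegative by \eqref{E}, and it equals $\tilde m$ when $p(x)>0$.

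\emph{Step 2: doubling near $\cO\cup\Gamma_a$.} Let $0\le\psi\in C_c^\infty(G_\cO)$ be supported in a small ball centered on $\cO\cup\Gamma_a$. As $\cO$ is Lipschitz, there are mollifiers $\rho_\delta$, compactly supported in an open cone, such that $x+z\in\cO$ for $x\in\overline\cO\cap\operatorname{supp}\psi$ and $z\in\operatorname{supp}\rho_\delta$. We can test both \eqref{I} and \eqref{II} with $\Psi=\psi(x)\rho_\delta(\tilde x-x)$. Adding the results gives
\begin{equation}\label{double}
\iint\rho_\delta(z)\,F(x,x+z)\cdot\na\psi\,dx\,dz\le I_1-I_2,
\end{equation}
where
\[
I_1=\int\Theta\,dm,\qquad\Theta(x)=\int_{\{\tilde p=0\}}\Psi\,d\tilde x,\qquad I_2=\iint\Psi\,\one_{\{p(x)>0\}}\,dx\,d\tilde m(\tilde x).
\]
Let $\tilde p_z=\tilde p(\cdot+z)$ and $\tilde m_z=L^*\tilde p_z$. The function $\beta_\eta(p-\tilde p_z)$ vanishes near $\{p=0\}$, and $\na\tilde p_z=0$ almost everywhere on $\{\tilde p_z=0\}$. Hence \eqref{chain} gives
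\begin{align*}
L^*\beta_\eta(p-\tilde p_z)&=-\beta_\eta'(p-\tilde p_z)\,\tilde m_z+\beta_\eta''(p-\tilde p_z)\,|\na(p-\tilde p_z)|^2_{K^*}\\
&\ge-\one_{\{p>0\}}\tilde m_z+\one_{\{\tilde p_z=0\}}L^*\beta_\eta(p),
\end{align*}
where $L^*\beta_\eta(p)=\beta''_\eta(p)|\na p|^2_{K^*}\in L^1$. Test with $\psi$ and integrate against $\rho_\delta(z)\,dz$. Since $\Theta$ is smooth, $\int\Theta\,L^*\beta_\eta(p)\to I_1$ as $\eta\to0$. We obtain
\[
\iint\rho_\delta(z)\,K^*\na(p-\tilde p_z)^+\cdot\na\psi\,dx\,dz\le I_2-I_1 .
\]
Add \eqref{double} and let $\delta\to0$. Translations are continuous in $H^1$ and in $L^1(dx;L^2(\Omega\times(0,1)))$, so $\int J\cdot\na\psi\le0$.

\emph{Step 3: the rest of the boundary.} Near a point of $\Gamma_w\cup\Gamma_N$ both pressures are positive, so $F(x,x)=0$. Test the difference of the two equations \eqref{eff} with $\psi\beta'_\eta(p-\tilde p)$, which vanishes on $\Gamma_D$. Letting $\eta\to0$ gives $\int J\cdot\na\psi\le0$ again.

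Thus $\di J\ge0$ outside the compact set $\Gamma_s$. By (D1), $\Gamma_s$ has zero capacity: there are smooth $0\le\zeta_k\le1$, equal to $1$ near $\Gamma_s$, with $\zeta_k\to0$ in $H^1$ (see \cite[Section 4.7]{EG}; for $n=2$ the set is finite). Since $J\in L^2$, testing with $(1-\zeta_k)\psi$ shows that $\di J\ge0$ in $\R^n$. As $J$ has compact support,
\begin{equation}\label{zero}
\di J=0\ \text{ in }\R^n,\qquad\text{and hence}\qquad\int J=0 .
\end{equation}

\emph{Step 4: conclusion.} Let $D$ be a component of $\cO\cap\{y<y_0\}$, and pick $x_0\in\partial D\cap\Gamma_D\cap\{y<y_0\}$. Below the level $y_0$ we have $F(x,x)=0$. By \eqref{zero}, the extension of $V$ by zero solves $L^*V=0$ in the union of $D$ and a small ball around $x_0$. It is analytic there and vanishes on an open set, so $V=0$ in $D$.

Therefore $V$ vanishes near $\Gamma_N$. Hence $V\in H^1_0(\cO)$ and $\int\na V=0$. Now \eqref{zero} and \eqref{P} give
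\[
0=\int_\cO F(x,x)\cdot e\ge\lambda\int_\cO M(\nu_x,\tilde\nu_x)^2 .
\]
So $M(\nu_x,\tilde\nu_x)=0$ and $F(x,x)=0$. Then $L^*V=0$ in $\cO$, and $V=0$.
\end{proof}

\section{Homogenization: proof of the main results}\label{s6}

\subsection{Proof of Theorem \ref{main}}
By Corollary \ref{positive}, effective solutions are generalized solutions. Proposition \ref{comparison}, applied in both orders, gives uniqueness.

Let $\omega$ be typical and take any sequence of solutions with $\eps\to0$, extended by zero. By Lemmas \ref{global} and \ref{young}, along a subsequence $p_\eps\to p$ weakly in $H^1(\cO)$ and locally uniformly in $\cO\cup\Gamma_D$, and $\chi_\eps+p_\eps/\eps$ generates some $\nu$. The fluxes are bounded in $L^2(\cO)$, so \eqref{flux} holds in $L^2(\cO)$ and \eqref{weak} passes to the limit. By Propositions \ref{structure} and \ref{entropy} and Corollary \ref{positive}, $(\nu,p)$ is a generalized solution. It satisfies \eqref{E} in $G_\cO$ for all $\mu\in\cG$.

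We may therefore compare $(\nu,p)$ with itself, which gives $M(\nu_x,\nu_x)=0$. By Lemma \ref{dirac}, the saturation under $\nu_x$ is a single corrector $\Sigma(x)=\int_0^1f_{\nu_x}\,dr$. Thus $(\Sigma,p)$ is an effective solution, which proves (i). By uniqueness the limit depends neither on the subsequence nor on $\omega$, which proves (ii). For (iii), add the integrand $|s(h)-g|$ to $\cD$. \qed

\subsection{Proof of Theorem \ref{crit}}
Let $N$ be a unit vector with $K^*e\cdot N>0$, and set
\[
t=\frac{K^*e\cdot N}{K^*N\cdot N},\qquad p_0=t\,(-N\cdot x)^+,\qquad\chi_0=\one_{\{N\cdot x<0\}} .
\]
The flux $J_0=\chi_0K^*(e-tN)$ is orthogonal to $N$, so it is divergence free. The \emph{flat dam} $\cO=B_1$, $\Gamma_N=\emptyset$, $\varphi=p_0$ satisfies (D1) and (D2). We have $\int_\cO J_0\cdot\na\xi=0$ for admissible $\xi$, so $(\chi_0,p_0)$ solves its dam problem for $K^*$. By Theorem \ref{main} for the constant medium, every solution of that problem has pressure $p_0$. Let $(\Sigma,p)$ be the effective solution of the flat dam in the given medium.

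\begin{lemm}\label{flat}
If $p=p_0$, then $B(\mu)\cdot N\ge0$ for all $\mu\in\cG$.
\end{lemm}
\begin{proof}
The effective flux is $J_0+Z$ with $Z=(1-\chi_0)B(\Sigma)$. Thus $\int Z\cdot\na\xi\le0$ for admissible $\xi$. With $\zeta_k$ as in Step 3 above, the function $(y+1)(1-\zeta_k)$ can be made admissible by changing it only in $\{N\cdot x<0\}$, where $Z=0$. Letting $k\to\infty$ gives $\int Z\cdot e\le0$.

By Corollary \ref{positive}, $B(\Sigma)\cdot e\ge\lambda(\E\Sigma)^2$, so $\Sigma=\chi_0$. Then $F(\Sigma,\mu)=\chi_0(K^*e-B(\mu))$. The proof of Theorem \ref{main} shows that \eqref{E} holds for all $\mu\in\cG$. In $B_1$ it reads
\[
0\le\di\big(J_0-\chi_0B(\mu)\big)=(B(\mu)\cdot N)\,\mathcal H^{n-1}|_{\{N\cdot x=0\}} .\qedhere
\]
\end{proof}

Let (c) be the statement that $p=p_0$ for every flat dam. We show that (a) and (b) are both equivalent to (c).

By Corollary \ref{positive} and \eqref{swap}, $(K^*e-B(\mu))\cdot e=F(1,\mu)\cdot e\ge0$ for $\mu\in\cG$. Also $B(\sigma)\cdot e\ge0$ for $\sigma\in\cS$. So under (a) we have $B(\Sigma)=\chi K^*e$ with $0\le\chi\le1$, and \eqref{eff} is the dam problem for $K^*$. Thus (a) implies (c). By Theorem \ref{main}, (b) also implies (c).

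Now assume (c). By Lemma \ref{flat}, $B(\mu)\cdot N\ge0$ whenever $K^*e\cdot N>0$. Hence $B(\mu)$ is a nonnegative multiple of $K^*e$, and
\[
B(\mu)\in[0,1]\,K^*e\qquad\text{for all }\mu\in\cG .
\]
This contains (a). Finally, consider an arbitrary dam, a typical $\omega$, and a limit point $p$ of the pressures. Lemma \ref{global} (i) and Propositions \ref{structure} and \ref{entropy} apply with $G=\cO$. Along a subsequence, the fluxes converge weakly in $L^2(\cO)$ to $K^*\na p+B(\nu_x)=K^*(\na p+\chi e)$, where $0\le\chi\le1$ and $\chi=1$ on $\{p>0\}$. Passing to the limit in \eqref{weak} gives (b). \qed

\begin{rema}
For $n=2$, a failure of (b) already occurs in a dam between two hydrostatic reservoirs. If (a) fails, choose $\sigma$ and $N$ with $K^*e\cdot N>0>B(\sigma)\cdot N$. Then $N\ne\pm e$. Replace the ball by the parallelogram $\{-W<N\cdot x<1,\ 0<y-tN\cdot x<1\}$, with impervious side $N\cdot x=-W$ and $tW>1$. On the lateral sides $p_0$ equals $(1-y)^+$ and $(-y)^+$, and (D2) holds with $y_0=0$. The proof of Lemma \ref{flat}, with $y+1$ replaced by $y$ plus a large constant, shows that $p\ne p_0$.
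\end{rema}

\subsection{Proof of Corollary \ref{cor}}
(i) The pair $\sigma=\lambda/k$, $\pi=0$ is a corrector with $B(\sigma)=\lambda e$. So (a) forces $K^*e$ to be vertical. For a laminate with normal $N$, we have $K^*=k_HN\otimes N+k_A(I-N\otimes N)$, where $k_H<k_A$ are the harmonic and arithmetic means of $k$. Then $K^*e$ is vertical only if $N$ is vertical or horizontal.

(ii) Let $\sigma,\tilde\sigma\in\cS$, and set $F_+=F(\sigma,\tilde\sigma)$ and $F_-=F(\tilde\sigma,\sigma)$. We claim that $\det(F_+,F_-)=0$. This is clear if one of the correctors is $1$. Otherwise consider the stationary fields
\[
J_\pm=K\big(\na(\pi-\tilde\pi)^\pm+(\sigma-\tilde\sigma)^\pm e\big).
\]
By \eqref{K1}, $\di J_\pm\ge0$. The rescaled pressures tend to zero locally uniformly, as in Corollary \ref{positive}. So \eqref{cacc} and Lemma \ref{linear} give $J_\pm^\eps\wk F_\pm$ in $L^2_\loc$. In particular, the stationary measures $\di J_\pm$ give mass $O(R)=o(R^2)$ to $B_R$, and they vanish by the ergodic theorem. At almost every point one of the two fields is zero. The div-curl lemma now yields $\det(F_+,F_-)=\lim\det(J_+^\eps,J_-^\eps)=0$.

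Suppose that $B(\sigma)\cdot e=B(\tilde\sigma)\cdot e$. Then $F_+\cdot e=F_-\cdot e$ by \eqref{swap}. If this number is zero, Corollary \ref{positive} gives $\sigma=\tilde\sigma$. If not, the parallel vectors $F_+$ and $F_-$ are equal. In both cases $B(\sigma)=B(\tilde\sigma)$.

(iii) The realizations of $\sigma\circ\mathcal Q$ are mirror images of realizations of $\sigma$. So $\sigma\circ\mathcal Q$ is a corrector with mean flux $QB(\sigma)$. By (ii), $QB(\sigma)=B(\sigma)$. All mean fluxes, including $B(1)=K^*e$, are therefore vertical, and (a) holds. \qed

\appendix
\section{Two standard constructions}\label{app}

\subsection{Solutions of the dam problem}
We recall the penalization of \cite{BKS}. Let $H_\delta(r)=\min(r^+/\delta,1)$. Schauder's theorem gives $p_\delta\in H^1(\cO)$, equal to $\varphi$ on $\Gamma_D$, such that $J_\delta=K(\na p_\delta+H_\delta(p_\delta)e)$ satisfies $\int J_\delta\cdot\na\xi=0$ whenever $\xi=0$ on $\Gamma_D$. Testing with $p_\delta^-$ shows that $p_\delta\ge0$. For admissible $\xi$, testing with $\min(p_\delta/\eta,\xi)$ gives
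\[
\int_{\{p_\delta>\eta\xi\}}J_\delta\cdot\na\xi\le\frac\Lambda\delta\int_{\{p_\delta\le\eta\xi\}}|\xi|\,|\na p_\delta| .
\]
Since $J_\delta$ and $\na p_\delta$ vanish almost everywhere on $\{p_\delta=0\}$, letting $\eta\to0$ gives $\int J_\delta\cdot\na\xi\le0$. The family $p_\delta$ is bounded in $H^1$, and $0\le(1-H_\delta(p_\delta))p_\delta\le\delta$. Any weak limit point of $(H_\delta(p_\delta),p_\delta)$ is therefore a solution.

\subsection{Proof of Lemma \ref{young}}
Enlarge $\cD$ to a countable dense $\mathbb Q$-vector subspace of $L^1(\Omega;C(\HH))$. Take $\omega$ such that the ergodic theorem holds for all the functions $\max_h\Phi(\cdot,h)$, $\Phi\in\cD$. The sequence $\Phi(\tau_{x/\eps}\omega,h_\eps)$ lies between $(\min_h\Phi)^\eps$ and $(\max_h\Phi)^\eps$, so it is locally equi-integrable. A diagonal subsequence has weak limits $T_x(\Phi)$ for all $\Phi\in\cD$.

For almost every $x$, the map $T_x$ is $\mathbb Q$-linear and $T_x(\Phi)\le\E\max_h\Phi$. It extends to a positive continuous functional on $L^1(\Omega;C(\HH))$, with $T_x(g)=\E g$ when $g$ does not depend on $h$. Such a functional is represented by a Young measure $\nu_x$. The integrands $\int_0^{s(h)}\theta(\omega,r)\,dr$, $\theta\in L^2$, show that $x\mapsto f_{\nu_x}$ is weakly measurable. It is then measurable, because $L^2(\Omega\times(0,1))$ is separable. \qed

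\end{document}
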